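# Qualitative Winning for Stochastic Real-Time Parity Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider continuous-time Markov decision processes and stochastic real-time games whose objective is a deterministic timed parity automaton. A player wins almost surely if she can ensure acceptance with probability 1, and positively if she can ensure nonzero probability. Brázdil et al. solved almost-sure reachability in these games through the region abstraction and left ω-regular acceptance open. For parity acceptance the abstraction already fails with one player and one clock. Our main results are the following: (a) almost-sure winning with three priorities and positive winning for Büchi acceptance are undecidable, even with one player, a fixed Poisson process and 16 clocks; (b) with one player, exponential delays and one clock, both criteria are decidable for any number of priorities; and (c) with unrestricted clocks, every nontrivial set of priorities gives a problem that is either EXPTIME-complete or undecidable, and we determine which, for both criteria and for one or two players.

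## 1 Introduction

*Stochastic real-time games.* In a stochastic real-time game, events with continuously distributed delays race against each other. Whenever one occurs, one of two players decides how the system continues [9]. The model includes continuous-time Markov chains (CTMCs) and continuous-time Markov decision processes (CTMDPs). Requirements that involve deadlines are expressed by a deterministic timed automaton (DTA) that observes the play.

*Qualitative winning.* The basic questions are whether a requirement can be enforced with probability 1, or with positive probability. In finite games the answers depend only on the underlying graph. The natural approach in real time is therefore to solve the finite game on clock regions [4].

*Previous results and the open question.* Qualitative analysis by regions goes back to Alur, Courcoubetis and Dill [3]. It is correct for CTMCs against DTAs with Muller acceptance [12]. Regions also suffice for probabilistic timed automata, where delays are not random, against deterministic timed Rabin automata [14] and for combinations of sure and threshold objectives [17].

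For stochastic real-time games, Brázdil, Krčál, Křetínský, Kučera and Řehák [9] showed that almost-sure *reachability* is decidable in exponential time, with winning strategies given by timed automata (see also [15]). They left open whether this extends to DTAs with ω-regular acceptance.

*Our results.* We answer this question.

1. Timed-automaton strategies do not suffice for parity objectives (Theorem 5).
2. Almost-sure parity and positive Büchi winning are undecidable for a fixed one-state CTMDP (Theorem 6). In particular, one cannot decide whether all schedulers of a CTMDP almost surely satisfy a co-Büchi DTA.
3. For CTMDPs and one-clock DTAs, both criteria are decidable for all parity conditions (Theorem 9).
4. Without a bound on the clocks, the classification is as follows (Theorem 15). Here "EXP" means EXPTIME-complete and "U" means undecidable.

| Priorities | {1,2} (Büchi) | {0,1} (co-Büchi) | {0,1,2} | {1,2,3} or more |
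|---|---|---|---|---|
| MDPs, almost-sure | EXP | EXP | EXP | U |
| MDPs, positive | U | EXP | U | U |
| Games, almost-sure | EXP | U | U | U |
| Games, positive | U | EXP | U | U |

The upper bounds in the table are direct extensions of the method of [9]. The main contributions are items 2 and 3.

*Related work.* Chen et al. [13] study maximal acceptance probabilities of CTMDPs for one-clock DTAs by reduction to timed reachability. Undecidability is known for quantitative thresholds in stochastic timed games [1, 8]. Clock values that converge to region boundaries are known to break the region abstraction of stochastic timed automata [7].

Our winning strategies take infinitely many risks whose probabilities are summable. This device is used in concurrent games [2], for probabilistic Büchi automata [5], and for combining sure with almost-sure parity objectives [6, 11]. The separated configurations in the proof of Lemma 2 come from [3, 9].

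## 2 Background

**Games.** We use the model of [9], up to presentation. A *game* has finite sets of controls, stamps and events.

- Each control belongs to Player 0 or Player 1, and one control is initial. Each control has finitely many *actions*, at least one. An action is a rational distribution over stamps.
- Each stamp $s$ has a nonempty set $E(s)$ of events, and a next control $F(s,e)$ for each $e\in E(s)$.
- Each event $e$ has integer bounds $0\le l_e<u_e\le\infty$. Its delay has a density $f_e$ that is continuous and positive on $(l_e,u_e)$ and zero elsewhere.

Let $\bar f_e(b)=\int_b^\infty f_e$. If $u_e=\infty$, we assume that
$$\liminf_{b\to\infty}\ \min_{0\le t\le t_0} f_e(b+t)/\bar f_e(b)>0\quad\text{for every }t_0. \tag{1}$$
Exponential delays satisfy (1). Our algorithms need only the bounds, not the densities.

The objective is a deterministic, total timed automaton that reads stamps. Its clocks start at 0, its guards compare clocks with integers, and each location has a *priority*.

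In one *step*, the owner of the current control picks an action, a stamp $s$ is drawn, and the automaton reads $s$. Running events in $E(s)$ continue, the other events of $E(s)$ start with fresh independent delays, and all remaining events are cancelled. Time passes until the first event $e$ occurs, and the control becomes $F(s,e)$.

A *configuration* consists of the control, the location, the clock values and the ages of the running events. Strategies are measurable and may randomize. They see the whole past, including exact times, but not the remaining delays.

Player 0 wins a play if the highest priority seen infinitely often is even. She wins *almost surely* (*positively*) if she has a strategy that wins with probability 1 (positive probability) against every strategy of Player 1.

An *MDP* is a game without controls of Player 1. A *CTMDP* is an MDP with exponential delays. The *Poisson MDP* over an alphabet has one control, one event of rate 1, and one deterministic action per letter. In it, Player 0 emits a letter of her choice at time 0 and at each point of a Poisson process. We call these times *ticks*.

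**Regions.** Let $M$ be an integer that bounds all guard constants, all finite $u_e$, and all $l_e+1$. Two configurations lie in the same *region* if they agree on control, location and running events, and their vectors of clocks and ages are region-equivalent for $M$ [4]. There are exponentially many regions.

A *region strategy* chooses its action as a function of the current region. A *timed-automaton strategy* is a region strategy for the product with an auxiliary DTA. The next two lemmas are proved in the appendix.

**Lemma 1.** *The set of regions reached with positive probability in one step depends only on the current region $r$ and the action $a$. These sets $\mathrm{Succ}(r,a)$ are computable in exponential time.*

**Lemma 2.** *Let $U$ be a set of regions, each with a rank in $\mathbb N$ and a nonempty set of allowed actions. Suppose that for every $r\in U$ and every allowed $a$, the set $\mathrm{Succ}(r,a)$ contains a region outside $U$ or of smaller rank. If only allowed actions are played in $U$, then from every configuration the play almost surely leaves $U$.*

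We also use two known results.

**Lemma 3** (Lévy [18, §12.15]). *Let $(\mathcal F_i)$ be a filtration and $E_i\in\mathcal F_i$. Almost surely, infinitely many $E_i$ occur if and only if $\sum_i\Pr(E_i\mid\mathcal F_{i-1})=\infty$.*

**Theorem 4** (Rote [16, Theorem 2(a)]). *The following problem is undecidable. The input consists of rational column-stochastic $6\times6$ matrices $A_a$ indexed by a four-letter alphabet $\Sigma$, a rational distribution $\pi$, and a rational vector $\mathbf r\in[0,1]^6$. The question is whether some word $w=a_1\cdots a_n$ satisfies $\mathbf r\cdot A_w\pi<1/2$, where $A_w=A_{a_n}\cdots A_{a_1}$.*

This is emptiness of probabilistic automata with cutpoint $1/2$, where $\mathbf r$ is the all-ones vector minus the output vector. We call such a word $w$ a *solution*.

## 3 Real-Time Parity MDPs

### 3.1 Timed-automaton strategies do not suffice

**Theorem 5.** *There is a Poisson MDP with a one-clock objective in which Player 0 wins almost surely, but every timed-automaton strategy wins with probability 0.*

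*Proof.* The letters are *try* and *wait*. The locations *idle* and *test* have priority 1, *good* has priority 2, and *bad* has priority 3.

In *idle*, the clock $x$ is reset if $x\ge1$, and reading *try* with $x<1$ leads to *test*. From *test*, the next letter leads to *bad* if $x<1$ and to *good* otherwise. From these two locations the automaton resets $x$ and returns to *idle*.

Let Player 0 make her $k$-th try only when $1-2^{-k}<x<1$. Almost surely she tries infinitely often. The $k$-th try leads to *bad* with probability at most $2^{-k}$, so she wins by the Borel–Cantelli lemma.

Now fix a timed-automaton strategy and consider the graph it induces on the regions of the product. Apply Lemma 2 with distances as ranks. Almost surely the play reaches a bottom strongly connected component and visits all its regions infinitely often. If that component contains *good*, it contains a try with $x<1$, and hence also *bad*. ∎

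### 3.2 Undecidability

**Theorem 6.** *For the Poisson MDP over six letters and DTAs with 16 clocks, the following are undecidable:*

1. *almost-sure winning with priorities $\{1,2,3\}$;*
2. *positive winning with priorities $\{1,2\}$.*

We reduce from Theorem 4. A DTA cannot measure a tiny gap between two ticks, but it can count the ticks in an integer translate of that gap. A gap of length $e^{-x}$ contains $k$ ticks with probability about $e^{-kx}$. Linear forms in the exponents $x$ thus appear as logarithms of probabilities. Player 0 has to make a reward much more likely than a penalty, and this forces linear inequalities between exponents.

The difficulty is that the reward comes only at the end of an arbitrarily long computation, and every earlier risk must be compared with it. We therefore halve the exponents in each stage. The cost of the whole future is then known in advance and can be built into each risk.

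**Linear forms.** For $v\in\mathbb R^7$, let $\bar v$ be its first six entries and let $|v|$ be the signed sum of all its entries. The letters are the *moves* $\Sigma\cup\{\mathsf{stop}\}$ and one more letter, $\mathsf{quit}$. Put $\hat A_av=(A_a\bar v,v_7)$ for $a\in\Sigma$, and $\hat A_{\mathsf{stop}}v=v$. These maps preserve $|v|$.

A stage involves an old vector $x$, a new vector $y$ and a move $\mu$. Write $z=2y-\hat A_\mu x$. The *tests* of the stage are the following nonzero linear forms in $(x,y)$:

- **(T1)** $z_1,\dots,z_6$, $\ -z_7$, and $z_1+\dots+z_6+2z_7$;
- **(T2)** $x_7-2\,\mathbf r\cdot\bar x$, if $\mu=\mathsf{stop}$;
- **(T3)** $x_i-\pi_ix_7$ for $i\le6$, if the stage is the first one.

Let $D\ge1$ be a common denominator of all their coefficients. Let the integer $T$ bound the absolute values of the coefficients of $D\ell$ for all tests $\ell$. Define
$$c=3T+1,\qquad \alpha(x,y)=T|x|+T|y|,\qquad \beta(x,y)=\alpha(x,y)+c|y|.$$
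Since $|z|=2|y|-|x|$, we have
$$|y|+\beta(x,y)=c|x|+(2T+1)|z|. \tag{2}$$

We identify a form with its vector of 14 coefficients. The *success vector* of a stage is $\alpha$ if $\mu\in\Sigma$, and $\beta$ if $\mu=\mathsf{stop}$. Its *failure vectors* are $\beta+D\ell$, for its tests $\ell$. All of these lie in $\mathbb N^{14}$. No failure vector is a success vector, because $\ell\neq0$ and $c>T$.

**The automaton.** A *block* consists of eight consecutive ticks $s_0<\dots<s_7$ with $s_7-s_0<1$. Its *vector* has the positive entries $-\ln(s_i-s_{i-1})$, for $1\le i\le7$.

The play is divided into *rounds*. A round consists of blocks $X_0,X_1,\dots$ that begin at ticks $b_0,b_1,\dots$. Here $b_0$ is the first tick of the round, and $b_{j+1}$ is the first tick after $b_j+4$. The round is *abandoned* if a block is due to begin at $b_{j+1}\ge b_j+5$, or if the eight ticks of a block do not fit in one time unit.

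*Stage* $j\ge1$ begins at $b_j$. Its old and new vectors are those of $X_{j-1}$ and $X_j$. Let $s_i$ and $s'_i$ be the ticks of these two blocks. The stage proceeds as follows.

1. The letter emitted at $s'_7$ is the move of the stage. If it is $\mathsf{quit}$, the round is abandoned. Letters at other ticks are ignored.
2. For $1\le i\le7$, the automaton counts the ticks $N_i$ in the window $(s_{i-1}+7,\,s_i+7)$ and the ticks $N_{7+i}$ in the window $(s'_{i-1}+1,\,s'_i+1)$.
3. At the first tick after $b_j+4$ it evaluates $N\in\mathbb N^{14}$. A failure vector ends the round in location $\mathsf{bad}$. The success vector ends the round in $\mathsf{good}$ if the move was $\mathsf{stop}$; otherwise it starts stage $j+1$, subject to the deadline $b_j+5$. Any other vector abandons the round.

When a round ends, the next tick starts a new one. Location $\mathsf{good}$ has priority 2, $\mathsf{bad}$ has priority 3, and all other locations have priority 1.

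The windows of the new block lie in $(b_j+1,b_j+2)$. Since $4<b_j-b_{j-1}<5$, those of the old block lie in $(b_j+2,b_j+4)$. So the windows are disjoint and lie between the move and the evaluation.

Two banks of eight clocks implement this. Block $X_j$ resets the clocks of bank $j\bmod2$, one per tick. A tick lies in the $i$-th old window when clock $i-1$ of the old bank exceeds 7 and clock $i$ is below 7. The new windows and the deadlines are checked similarly. Counts are kept in the location and truncated above the largest relevant entry. Equality in a guard has probability 0 and is resolved arbitrarily.

**Probabilities.** Given the history up to $b_j$, the next seven gaps are independent exponentials. So the vector $y$ of $X_j$ has density
$$\exp\Big(-|y|-\sum_ie^{-y_i}\Big)\in[e^{-1},1]\cdot e^{-|y|}\qquad\text{on the set }\sum_ie^{-y_i}<1. \tag{3}$$
Given the history up to the move, the entries of $N$ are independent Poisson variables with means $e^{-x_i}$ and $e^{-y_i}$. These means sum to less than 2. Hence there is a constant $H$ such that, for each success or failure vector $v$,
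$$H^{-1}e^{-v(x,y)}\le\Pr(N=v)\le e^{-v(x,y)}. \tag{4}$$
Independently of $N$, the deadline $b_j+5$ is met with probability $1-1/e$. In particular, every round ends almost surely.

**Lemma 7.** *If there is a solution, then for every $\delta>0$ Player 0 has a strategy for one round with $\Pr(\mathsf{good})>0$ and $\Pr(\mathsf{bad})\le\delta\Pr(\mathsf{good})$.*

*Proof.* Let $w=\mu_1\cdots\mu_n$ be a solution and put $\mu_{n+1}=\mathsf{stop}$. Let $\zeta=(3,3,3,3,3,3,-1)$, so $|\zeta|=17$. For small $\eta>0$ define
$$p_0=(\pi_1+\eta,\dots,\pi_6+\eta,1),\qquad p_j=\tfrac12\big(\hat A_{\mu_j}p_{j-1}+\eta^j\zeta\big)\quad(1\le j\le n+1).$$
At $(x,y)=(p_{j-1},p_j)$ we have $z=\eta^j\zeta$, so the tests (T1) are at least $\eta^j$. The tests (T3) equal $\eta$. As $\eta\to0$, the test (T2) tends to $2^{-n}(1-2\,\mathbf r\cdot A_w\pi)>0$.

Fix $\eta$ so small that all $p_j$ are positive and every test $\ell$ of every stage $j$ satisfies
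$$\ell(p_{j-1},p_j)\ \ge\ \eta^j\ >\ 17(2T+1)\sum_{i>j}\eta^i. \tag{5}$$

Let $R$ be large. In stage $j$, Player 0 plays $\mu_j$ if the vector of $X_i$ lies in the box $Rp_i+[0,1]^7$ for all $i\le j$. Otherwise she quits. In the following estimates, constants do not depend on $R$.

By (3) and (4), the move $\mu_j$ is played with probability $\Theta(e^{-R\gamma_j})$, where
$$\gamma_j=\sum_{i=0}^j|p_i|+\sum_{i=1}^{j-1}\alpha(p_{i-1},p_i).$$
Put $\Gamma_j=\gamma_j+\beta(p_{j-1},p_j)$. Then $\Pr(\mathsf{good})=\Theta(e^{-R\Gamma_{n+1}})$. The failure vector of a test $\ell$ occurs in stage $j$ with probability $O(e^{-R(\Gamma_j+D\ell(p_{j-1},p_j))})$. By (2),
$$\Gamma_{j+1}-\Gamma_j=|p_{j+1}|+\beta(p_j,p_{j+1})-c|p_j|=17(2T+1)\eta^{j+1}.$$
So (5) gives $\Gamma_j+D\ell(p_{j-1},p_j)>\Gamma_{n+1}$ for all $j$ and $\ell$. Thus $\Pr(\mathsf{bad})/\Pr(\mathsf{good})\to0$ as $R\to\infty$. ∎

**Lemma 8.** *If there is no solution, then there is a constant $K$ such that every strategy for one round has $\Pr(\mathsf{good})\le K\Pr(\mathsf{bad})$.*

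*Proof.* Let $C_\kappa$ be the set of $z\in\mathbb R^7$ at which all forms (T1) exceed $\kappa\ge0$. Write $S=z_1+\dots+z_6$. On $C_\kappa$ we have $-S/2<z_7<0$, and hence $|z|>S/2>0$. Integrating out $z_7$ gives
$$\int_{C_\kappa}e^{-|z|}\,dz\le\int_{(\kappa,\infty)^6}\tfrac S2\,e^{-S/2}\,d\bar z .$$
The right side is finite and tends to 0 as $\kappa\to\infty$. Fix $\kappa$ such that it is at most $1/5$, and put $K=He^{D\kappa}$.

Give the round payoff $1$ for $\mathsf{good}$, $-K$ for $\mathsf{bad}$, and $0$ otherwise. Call $x$ *promising* if $\mathbf r\cdot A_w\bar x<x_7/2$ for some, possibly empty, word $w$. Let $V(x)=e^{-c|x|}$ if $x$ is promising, and $V(x)=0$ otherwise.

We claim the following for every $n$, every strategy, and every history up to the start of a stage with old vector $x$. The expected payoff collected in the next $n$ stages is at most $V(x)$, and it is at most 0 if the stage is the first one.

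The case $n=0$ is trivial. For the induction step, condition on the new vector $y$ and the move $\mu$; quitting yields 0. Put $h=1$ if $\mu=\mathsf{stop}$ or $y$ is promising, and $h=0$ otherwise. Success contributes at most $he^{-\beta(x,y)}$. For $\mathsf{stop}$ this is (4). For $\mu\in\Sigma$ it follows from (4), the induction hypothesis, and the identity $e^{-\alpha}V(y)=he^{-\beta}$.

Using (4) again, for every test $\ell$ of the stage the expected payoff is at most
$$e^{-\beta(x,y)}\big(h-e^{D(\kappa-\ell(x,y))}\big).$$
So the expected payoff is at most $e^{-\beta(x,y)}$, and it can be positive only if $h=1$ and all tests exceed $\kappa$.

In that case $x$ is promising. For $\mu=\mathsf{stop}$ this is (T2). For $\mu=a\in\Sigma$, let $w$ show that $y$ is promising. By (T1) we have $A_a\bar x\le2\bar y$ entrywise and $2y_7<x_7$. Therefore
$$\mathbf r\cdot A_wA_a\bar x\le2\,\mathbf r\cdot A_w\bar y<y_7<x_7/2 .$$
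In the first stage, (T3) also gives $x_7\pi\le\bar x$. A word showing that $x$ is promising would then be a solution. So the expected payoff is at most 0 in the first stage, and also whenever $x$ is not promising.

For promising $x$, integrate over $y$ and sum over the five moves. By (3), (2) and $dy=2^{-7}dz$, the expected payoff is at most
$$\sum_\mu\int_{\{y\,:\,z\in C_\kappa\}}e^{-|y|-\beta(x,y)}\,dy\ \le\ 5e^{-c|x|}\int_{C_\kappa}e^{-(2T+1)|z|}\,dz\ \le\ e^{-c|x|}.$$
This proves the claim. Letting $n\to\infty$ in the first stage gives $\Pr(\mathsf{good})-K\Pr(\mathsf{bad})\le0$. ∎

*Proof of Theorem 6.* For part 1 we use the automaton above. For part 2 we turn $\mathsf{bad}$ into a sink of priority 1.

Suppose there is a solution. Player 0 plays in phases $k=1,2,\dots$. In phase $k$ she repeats the strategy of Lemma 7 for $\delta=2^{-k-1}$ until $\mathsf{good}$ occurs. In the first automaton every phase ends almost surely, and phase $k$ visits $\mathsf{bad}$ with probability at most $2^{-k-1}$. So almost surely $\mathsf{good}$ occurs infinitely often and $\mathsf{bad}$ only finitely often. With probability at least $1/2$, $\mathsf{bad}$ never occurs, so she also wins the second automaton positively.

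Suppose there is no solution. Lemma 8 applies to each round, conditionally on the past. By Lemma 3, almost every play with infinitely many visits to $\mathsf{good}$ has infinitely many visits to $\mathsf{bad}$. Hence every strategy wins the first automaton with probability 0. The two automata agree until $\mathsf{bad}$ is reached, so the same holds for the second. ∎

### 3.3 One clock

With one clock, the only small quantity that Player 0 can exploit is the distance to the next integer. We show that a finite extension of the region graph captures what she gains from it.

**Theorem 9.** *For CTMDPs and one-clock DTAs with any number of priorities, almost-sure and positive winning are decidable, in time polynomial in the size of the region graph.*

Exponential delays are memoryless, so we drop ages from configurations and regions. Lemmas 1 and 2 remain valid by projection. Up to a null set, the clock lies in an interval $(i,i+1)$ with $i<M$, in $(M,\infty)$, or initially in $\{0\}$. Its *distance* $\varepsilon$ is $i+1$ minus its value in the first case, and 1 otherwise.

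A step is *short* if the clock lies in some $(i,i+1)$, is not reset, and stays in that interval. Every other step is an *exit*. The play splits into *excursions*, each consisting of zero or more short steps followed by one exit. The *result* of an excursion is the pair $(r,m)$, where $r$ is the region reached by the exit and $m$ is the highest priority from which one of its steps was taken.

A *state* is a region together with the highest priority so far in the current excursion. We identify a region with the state in which an excursion from it starts. Let $n$ be the number of states. For a state $\rho$ and an action $a$, let $\mathrm{Short}(\rho,a)$ be the set of possible next states after a short step, and let $\mathrm{Exit}(\rho,a)$ be the set of possible results of an exit.

Exponential densities are bounded above and below on $[0,M]$. So there are positive constants $c_0,c_1,\Lambda$ with the following properties.

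- **(E1)** Each state in $\mathrm{Short}(\rho,a)$ is reached with a new distance whose density on $(0,\varepsilon)$ is at least $c_0$. Under every strategy, the next $k$ steps are all short with probability at most $(\Lambda\varepsilon)^k/k!$.
- **(E2)** Each result in $\mathrm{Exit}(\rho,a)$ has probability at least $c_0$. Given the past and the result, if the new interval is bounded, the new distance has density between $c_0$ and $c_1$ on $(0,1)$.

A set $\mathbb A$ of region–action pairs is *closed* if every successor of a pair in $\mathbb A$ has an action in $\mathbb A$. Fix a closed set and allow only its pairs. Let $G$ and $B$ be sets of results.

Let $S_{-1}$ be the set of all states. An action $a$ is *$k$-safe* at $\rho$ if $\mathrm{Exit}(\rho,a)\cap B=\emptyset$ and $\mathrm{Short}(\rho,a)\subseteq S_{k-1}$. Let $S_k$ be the set of states with a $k$-safe action. These sets decrease and are constant from $S_{n-1}$ on. So $n$-safe actions are $k$-safe for all $k$, and playing them avoids $B$.

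A *$k$-witness* for $G$ from $\rho_0$ is a sequence $\rho_0,a_0,\dots,\rho_k,a_k$ such that

- $\rho_{t+1}\in\mathrm{Short}(\rho_t,a_t)$ for $t<k$,
- $\mathrm{Exit}(\rho_k,a_k)$ meets $G$, and
- each $a_t$ is $(k-t)$-safe at $\rho_t$.

If a witness exists, one exists with $k\le2n$. Indeed, a longer one repeats a state within its $n$-safe prefix, and the loop can be removed.

**Lemma 10.** *There are positive constants $c_2,c_3,K$ such that the following hold for an excursion at state $\rho$ with distance $\varepsilon$.*

1. *If the action played is not $k$-safe, where $k\le n$, then a result in $B$ occurs within $k+1$ steps with probability at least $c_2\varepsilon^k$.*
2. *If $\rho$ has a $k$-witness, where $k\le2n$, then some strategy gives $\Pr(G)\ge c_2\varepsilon^k$ and $\Pr(B)\le c_3\varepsilon^{k+1}$.*
3. *If $\rho$ has no witness, then every strategy gives $\Pr(G)\le K\Pr(B)$.*

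The proof is in the appendix. Witnesses lead to the following replacement for end components. Let $p$ be even, let $Y$ be a set of regions, and put
$$B=\{(r,m): r\notin Y\text{ or }m>p\}.$$
We call $Y$ a *$p$-component* of $\mathbb A$ if $Y\subseteq S_n$ and $Y$ can be listed as $r_1,r_2,\dots$ so that each $r_i$ has a witness for
$$G_i=\{(r,m)\notin B:\ m=p\text{ or }r\in\{r_1,\dots,r_{i-1}\}\}.$$
A path of regions *enters* $Y$ if its last step is an exit into $Y$.

**Lemma 11.** *Player 0 wins almost surely if and only if some closed set $\mathbb A$ contains the initial region and has, from each of its regions, a path that enters one of its components. She wins positively if and only if some path from the initial region enters a component of the set of all pairs.*

*Proof.* In both directions we apply Lemma 3 to excursions. When conditioning on the past, we reveal the region in which an excursion starts but not yet its initial distance. That distance is then distributed as in (E2).

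*Only if.* Fix a strategy and let $\mathbb A$ be the closed set of pairs that it uses with positive probability. For a winning play, let $p$ be its highest recurring priority and let $Y$ be the set of regions that start infinitely many excursions. We show that $Y$ is almost surely a $p$-component of $\mathbb A$. There are finitely many candidates $(Y,p)$, so we may fix one. On the plays in question, results in $B$ occur only finitely often.

Suppose some $r\in Y$ is not in $S_n$. By Lemma 10(1) and (E2), each excursion from $r$ has a result in $B$ with probability bounded away from 0. By Lemma 3, these plays form a null set.

Now list $Y$ greedily, and suppose the listing gets stuck at $X\subsetneq Y$. Let $G=\{(r,m)\notin B:m=p\text{ or }r\in X\}$. No region of $Y\setminus X$ has a witness for $G$. Yet infinitely many excursions from $Y\setminus X$ have a result in $G$. If $X=\emptyset$, this is because $p$ recurs. Otherwise it is because both $X$ and $Y\setminus X$ recur. By Lemma 10(3) and Lemma 3, these plays again form a null set.

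So almost every winning play enters a component infinitely often. If the strategy wins almost surely, such a play passes through any given region of $\mathbb A$, which yields the required paths. For positive winning, note that a component of $\mathbb A$ is also a component of the set of all pairs.

*If.* Player 0 uses only pairs of $\mathbb A$ and has two modes. In the first mode she plays the first action of a shortest path that enters a component. By Lemma 2 and (E2), she almost surely enters one. She then plays as follows until a result in its set $B$ occurs, at which point she returns to the first mode.

Consider the $t$-th excursion that she starts from $r_i$ in this component, counted over the entire play. Let $r_i$ have a $k$-witness for $G_i$. If the interval of $r_i$ is not of the form $(j,j+1)$, then $k=0$ and the witness action is $n$-safe, and she plays it. Otherwise put $\varepsilon_t=t^{-1/(k+1)}$. She uses the strategy of Lemma 10(2) if $\varepsilon_t/2<\varepsilon<\varepsilon_t$, and $n$-safe actions if not. In either case, by (E2),
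$$\Pr(G_i)=\Omega(1/t),\qquad \Pr(B)=O\big(t^{-1-1/(k+1)}\big).$$

The risks are summable, so almost surely she eventually stays in one component and sees no priority above its $p$. Some $r_i$ recurs. By Lemma 3, results in $G_i$ recur as well, so either priority $p$ or a region of smaller index recurs. By induction on $i$, priority $p$ recurs.

For positive winning, she follows the given path, which succeeds with positive probability. She then starts the counters $t$ so high that the total risk is below 1. ∎

*Proof of Theorem 9.* The conditions above are monotone in $Y$ and in $\mathbb A$, so it suffices to compute greatest fixpoints. For the largest $p$-component, start with all regions and repeatedly delete those outside $S_n$ or missed by the greedy listing. For the largest suitable $\mathbb A$, start with all pairs. Repeatedly delete regions that cannot enter a component, pairs that lead to deleted regions, and regions left without actions. The sets $S_k$ and the witnesses with $k\le2n$ are found in polynomial time. ∎

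## 4 Real-Time Parity Games

We return to arbitrary delays and clocks, and identify the objectives for which regions remain correct.

**Theorem 12.** *Let Player 0's objective be to visit a set $Q$ of regions infinitely often. Either she has a region strategy that wins almost surely, or Player 1 has a region strategy that wins with positive probability against all her strategies. Which case holds is decidable in exponential time.*

*Proof.* Say that a region *ensures* a property of actions if it belongs to Player 0 and some action has the property, or it belongs to Player 1 and all actions have it. Let $Y_0$ be the set of all regions. Let $Y_{i+1}$ be the least set $X$ that contains every $r\in Y_i$ ensuring
$$\mathrm{Succ}(r,a)\subseteq Y_i\quad\text{and}\quad\big(r\in Q\text{ or }\mathrm{Succ}(r,a)\cap X\ne\emptyset\big).$$
Let $W$ be the limit of this decreasing sequence.

In $W$, Player 0 plays the action that placed the region in the final least fixpoint. The play almost surely stays in $W$. Apply Lemma 2 to $W\setminus Q$, ranked by order of insertion. It shows that $Q$ is visited infinitely often, almost surely.

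Now let $r\in Y_i\setminus Y_{i+1}$. Say that an action *descends* if $\mathrm{Succ}(r,a)\not\subseteq Y_i$. Say that it *stalls* if $r\notin Q$ and $\mathrm{Succ}(r,a)\subseteq Y_i\setminus Y_{i+1}$. If $r$ belongs to Player 0, every action descends or stalls. If it belongs to Player 1, some action does, and he plays it.

If a descending action is played with positive probability, Player 1 wins with positive probability by induction on $i$. Otherwise $Q$ is almost surely never visited. ∎

**Theorem 13.** *For MDPs with priorities $\{0,1,2\}$, almost-sure winning is decidable in exponential time.*

*Proof.* Let $Z$ be the largest set of regions of priority 0 in which every region has an action with all successors in $Z$. Let $Q$ consist of $Z$ and the regions of priority 2. We show that Player 0 wins almost surely if and only if she can almost surely visit $Q$ infinitely often. Theorem 12 then applies.

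If she can, she does so until $Z$ is reached, if ever, and then stays in $Z$. This wins almost surely.

Conversely, let $U$ be the set of regions of priority 0 outside $Z$, ranked by their order of removal in the computation of $Z$. Lemma 2 applies with all actions allowed, so under every strategy the play is almost surely outside $U$ infinitely often. A winning play either sees priority 2 infinitely often or eventually sees only priority 0. In both cases it almost surely visits $Q$ infinitely often. ∎

**Lemma 14.** *Given a CTMDP and a DTA with a sink location, it is EXPTIME-hard to distinguish the case where some strategy almost surely avoids the sink from the case where every strategy almost surely reaches it.*

The proof is a standard encoding of alternating machines and appears in the appendix.

**Theorem 15.** *The table in Section 1 is correct.*

*Proof.* Theorem 12 gives the upper bound for almost-sure Büchi winning. With the players exchanged, it gives the upper bound for positive co-Büchi winning. Theorem 13 gives the remaining upper bounds. Avoiding a sink is both a Büchi and a co-Büchi objective, so Lemma 14 gives all the matching lower bounds.

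Theorem 6 gives undecidability of almost-sure $\{1,2,3\}$ winning and positive Büchi winning, for MDPs and hence for games. For almost-sure co-Büchi games, take the instance of Theorem 6(2), give its control to Player 1, and lower all priorities by one. Player 0 wins almost surely exactly when the original MDP is not positively winning. The other undecidable entries contain one of these three cases. ∎

Up to shifting by an even number, every interval of at least two priorities is one of the first three columns or contains $\{1,2,3\}$. So the table covers all nontrivial parity indices.

## 5 Conclusions

The decidability of almost-sure reachability in stochastic real-time games extends to Büchi objectives and to no other nontrivial parity index. Undecidability needs neither a second player nor delays other than exponential ones. It arises because a player can wait for rare timings and then compare the probabilities of still rarer events. With one player and one clock these comparisons can be analysed finitely. We leave open CTMDPs with 2 to 15 clocks, and two-player games with one clock.

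## A Appendix

### A.1 Proofs from Section 2

*Proof of Lemma 1.* Fix a configuration in $r$ and a stamp $s$ in the support of $a$. Let $w$ be the vector of clocks and ages after the automaton has read $s$ and the events have been started. Its region depends only on $r$ and $s$. The event $e\in E(s)$ occurs first, after time $t$, with density
$$\varphi(e,t)=\frac{f_e(w_e+t)}{\bar f_e(w_e)}\prod_{e'\in E(s)\setminus\{e\}}\frac{\bar f_{e'}(w_{e'}+t)}{\bar f_{e'}(w_{e'})}.$$
This is positive exactly when $l_e<w_e+t$ and $w_{e'}+t<u_{e'}$ for all $e'\in E(s)$.

Call $t\ge0$ *critical* if $t=0$ or some entry of $w+t$ is an integer at most $M$. The critical times cut $(0,\infty)$ into open intervals. On each of them the region of $w+t$ is constant, and $\varphi(e,\cdot)$ is either positive throughout or zero throughout. The sequence of these regions is computable from the region of $w$ [4]. ∎

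*Proof of Lemma 2.* Let $0<\delta\le1/2$. Consider the number 0 together with those clock values and ages of a configuration that are at most $M$. The configuration is *$\delta$-separated* if any two of these numbers differ either by an integer or by a number at distance at least $\delta$ from $\mathbb Z$.

**Claim A.** *For each $\delta$ there is $q>0$ with the following property. From any $\delta$-separated configuration in a region $r$, for any action $a$ and any $r'\in\mathrm{Succ}(r,a)$, the next configuration is $\delta/3$-separated and lies in $r'$ with probability at least $q$.*

In the notation of the previous proof, choose a stamp, an event $e$ and an interval that lead to $r'$. The interval has a left endpoint $t_0\le M$ and length at least $\delta$. Every $t\in[t_0+\delta/3,\,t_0+2\delta/3]$ is at least $\delta/3$ away from all critical times. It therefore gives a $\delta/3$-separated configuration in $r'$.

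For these $t$, the age $w_e+t$ is at least $l_e+\delta/3$, and every age is at least $\delta/3$ below its upper bound. The factors of $\varphi(e,t)$ whose age in $w$ is at most $M$ are thus bounded below, by continuity and compactness. The other factors belong to unbounded events. They are bounded below by (1), continuity, and $\bar f(b+t)\ge\int_t^{t+1}f(b+t')\,dt'$. This proves Claim A.

**Claim B.** *There are $\delta$ and $N$ such that, from every configuration and under all strategies, one of the next $N$ configurations is $\delta$-separated with probability at least $1/2$.*

Let $k$ be the number of events. Draw in advance, independently, the remaining delays of the initially running events, and a delay $D_{j,e}$ to be used if $e$ is started in step $j$. Let $\tau_j$ be the time at which step $j$ ends, with $\tau_0=0$. Call a step *old* if its event has been running since the beginning. At most $k$ steps are old.

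Among any $k+1$ consecutive steps, some step ends with an event that was started during these steps. So together they last at least the minimum of the corresponding variables $D_{j,e}$. For disjoint groups of steps these minima are independent, identically distributed and positive. Hence there is an $L$, independent of the configuration and the strategies, such that the following holds with probability at least $3/4$: each of the first $k+1$ batches of $L$ consecutive steps lasts longer than $M$. Put $N=(k+1)L$.

Each $\tau_j$ is a sum of distinct pre-drawn delays, all belonging to events that occurred by step $j$. Suppose step $j\le N$ is not old and $j'<j$. Then $\tau_j-\tau_{j'}$ is one variable $D_{i,e}$ plus a signed sum of other pre-drawn delays. There are at most $3^{k(N+1)}$ such formal expressions. By independence, each of them lies within $\delta$ of $\mathbb Z$ with probability at most
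$$\max_e\ \sup_{t\in\mathbb R}\ \Pr\big(\mathrm{dist}(D_{1,e}+t,\mathbb Z)<\delta\big).$$
This tends to 0 with $\delta$, because delays have densities. For small $\delta$, with probability at least $3/4$, none of the expressions lies within $\delta$ of $\mathbb Z$.

Suppose both events of probability at least $3/4$ occur. Some batch contains no old step; let $j$ be its last step. The batch lasts longer than $M$. So after step $j$, every clock value or age that is at most $M$ equals $\tau_j-\tau_i$ for some step $i$ of the batch. The configuration is therefore $\delta$-separated. This proves Claim B.

To finish, use Claim B to reach a separated configuration. Then apply Claim A at most $|U|$ times, each time to a successor outside $U$ or of smaller rank. From every configuration, the play thus leaves $U$ within $N+|U|$ steps with probability at least a fixed positive constant. Hence it leaves $U$ almost surely. ∎

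### A.2 Proofs from Section 3

*Proof of Lemma 10.* (1) We use induction on $k$. If the action has an exit in $B$, apply (E2). Otherwise $k\ge1$, and some short successor has no $(k-1)$-safe action. By (E1) and the induction hypothesis, the probability is at least a constant times $\int_0^\varepsilon t^{k-1}dt=\varepsilon^k/k$.

(2) Number the steps from 0. In step $t\le k$, play a $(k-t)$-safe action, namely $a_t$ as long as the play follows the witness. The same integration as in (1) shows that the witness is followed into $G$ with probability $\Omega(\varepsilon^k)$. A result in $B$ requires $k+1$ short steps, and by (E1) this has probability $O(\varepsilon^{k+1})$.

(3) Let $E_{t,d}$ be the event that step $t$ belongs to the excursion and its action is not $d$-safe. Let $\varepsilon^{(t)}$ be the distance at that step.

Suppose the excursion ends in $G$ at step $k$. Its states and actions do not form a witness. So for some $t\le k$ and $d=k-t$, the event $E_{t,d}$ occurs and the $d$ steps starting with step $t$ are short. By (E1),
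$$\Pr(G)\le\sum_{d\ge0}\frac{\Lambda^d}{d!}\sum_{t\ge0}\mathbb E\big[\mathbf 1_{E_{t,d}}\,(\varepsilon^{(t)})^d\big].$$
An action that is not $d$-safe is not $\min(d,n)$-safe, and $\varepsilon^{(t)}\le1$. So by (1), the expectation is at most $1/c_2$ times the probability that the excursion ends in $B$ at one of the steps $t,\dots,t+n$. Summing over $t$ counts each such ending at most $n+1$ times. Hence $\Pr(G)\le e^\Lambda(n+1)\Pr(B)/c_2$. ∎

### A.3 Proofs from Section 4

*Proof of Lemma 14.* Acceptance is EXPTIME-hard for alternating machines that have binary branching, use a binary tape of $n$ cells with $n$ given in unary, and halt on all computations [10]. The CTMDP has one event of rate 1 and two actions. Each stamp records the action and a fair coin. The automaton has clocks $y,x_1,\dots,x_n$.

An *attempt* starts by resetting $y$ and continues with *sweeps* of $n$ ticks each. The first tick of a sweep must satisfy $3<y<4$ and resets $y$. The other ticks must satisfy $y<1$. Any violation starts a new attempt.

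At the $i$-th tick of a sweep, the automaton resets $x_i$ exactly when cell $i$ is to hold 1. The first sweep writes the input. In later sweeps, cell $i$ is read as 1 exactly when $x_i<5$. This is correct, because a clock reset in the previous sweep is below 5 and every other $x_i$ is above 5.

Each later sweep performs one machine step. The location stores the machine state, the head position and the scanned symbol, so the automaton has polynomial size. The action resolves existential choices and the coin resolves universal ones. Acceptance starts a new attempt, and rejection leads to the sink.

If the machine accepts, Player 0 avoids the sink by following an accepting strategy. Otherwise, since computations have bounded length, each attempt reaches the sink with probability bounded away from 0, whatever she does. The sink is then reached almost surely. ∎
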